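\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\p}{{\rm P}}
\newcommand{\np}{{\rm NP}}
\newcommand{\rp}{{\rm RP}}

\begin{document}
\title{A Dichotomy for Campaign Management\\ under Approval-Driven Voting Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In shift bribery, a campaign manager pays voters to move her candidate up in
their rankings. This problem is easy for the Bucklin and Fallback rules and
$\np$-hard for Borda. We determine where the boundary lies. We consider ballots
that consist of a ranking and an approval count for each of several rounds, and
all monotone, homogeneous rules that compare candidates by their approvals in
these rounds. Roughly speaking, a rule is tractable if, in order not to beat a
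given candidate, a rival only has to respect upper bounds on her approvals in two
rounds and on their sum. For such rules, shift bribery with unary prices is
solvable in randomized polynomial time. For every other rule it is
$\np$-complete, even with unit prices. For ordinary rankings we obtain a
dichotomy for all pure scoring rules: shift bribery is in $\p$ if the scores can
be rescaled to lie in $\{0,1,2\}$, and is $\np$-complete otherwise.
\end{abstract}

\section{Introduction}

Many voting rules can be described as a sequence of approval rounds. In round $t$
each voter approves of her top $t$ candidates, and the rule compares the numbers
of approvals that the candidates collect. A scoring rule takes a weighted sum over
the rounds. The Bucklin rule waits for the first round that produces a majority.
Fallback voting does the same, except that each voter may stop adding approvals at
a point of her choice~\cite{BS}. Grading systems~\cite{BL} have the same form,
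with one round for each boundary between grades.

Although these rules look alike, they behave very differently when one plans a
campaign. The standard model of this task is \emph{shift bribery}, due to Elkind,
Faliszewski, and Slinko~\cite{EFS}: each voter has a price for moving a preferred
candidate $p$ up by any given number of positions, and we seek the cheapest way to
make $p$ a winner. They showed that the problem is easy for $t$-Approval and
$\np$-complete for Borda. Schlotter, Faliszewski, and Elkind~\cite{SFE} then gave
polynomial-time algorithms for Bucklin and Fallback, and asked for further
tractable cases of campaign management. Later work produced approximation
algorithms, including an approximation scheme for all scoring rules~\cite{EF,FMS},
parameterized algorithms~\cite{BCFNN,KKM}, and results for destructive campaigns
and for iterative rules~\cite{KF,MNRS}.

However, this work does not tell us which rules allow an optimal campaign to be
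found efficiently. For scoring rules, complete classifications are known for
weighted manipulation~\cite{HH}, possible winners~\cite{BD,BR}, voter control, and
classic bribery~\cite{HHS,HS}. We are not aware of one for shift bribery, even
within this class, and the class does not contain Bucklin or Fallback.

In this paper, we classify all approval-driven rules. We let each voter state an
approval count for every round. Apart from efficient winner determination, we
require only that additional approvals never hurt a candidate and that replicating
the electorate changes nothing. Fix the final result of $p$, and consider the
results that a rival may have without beating $p$. If these are always described
by upper bounds on two rounds and on their sum, then shift bribery reduces to a
matching problem. Otherwise it is $\np$-complete, even if every shift by one
position costs one unit. (Rounds in which $p$ is approved by nobody or by
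everybody need separate treatment; see Definition~\ref{def:two}.) The general
algorithm is randomized and needs unary prices. A deterministic version, which
allows binary prices, covers Bucklin, Fallback, and all tractable scoring rules,
and so gives a single proof of the four shift bribery theorems of~\cite{SFE}.

Our general hardness result uses the voters' freedom to choose their approval
counts. We therefore also study ordinary rankings, where this freedom is absent.
There we classify all pure scoring rules. Besides $t$-Approval, the only
nontrivial tractable rules are sums of two such rules, such as
$(2,1,0,\dots,0)$ and $(2,1,\dots,1,0)$. For rules that award fixed points to the
top few positions, as in the Eurovision Song Contest, the class of tractable rules
is the same for unit prices. We also show that Bucklin lies on the boundary: it
becomes $\np$-complete if its ties are broken by one more round.

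Some of our tools have precedents. Matchings and edge covers solve several control
and bribery problems in which each vote affects two rivals~\cite{Lin,HS}, and
exact matchings were used in voting by Fitzsimmons and Hemaspaandra~\cite{FH}. The
obstruction that we find within two rounds is a relative of the gaps that make the
general factor problem hard~\cite{Cor}.

Section~\ref{sec:prelim} defines the model and states the dichotomy.
Section~\ref{sec:easy} gives the algorithms, and Section~\ref{sec:hard} the
hardness proof. Ordinary rankings are treated in Section~\ref{sec:rank}. We close
with some open problems.

\section{Preliminaries}\label{sec:prelim}

An \emph{election} has $m$ candidates, $n$ voters, and $r$ \emph{rounds}. Voter
$i$ has a linear order over the candidates and \emph{approval counts}
$0\le\ell^i_1\le\dots\le\ell^i_r\le m$. In round $t$ she approves of her top
$\ell^i_t$ candidates. Let $s_t(c)$ be the number of voters who approve of $c$ in
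round $t$. The \emph{tally} of $c$ is $(s_1(c),\dots,s_r(c))$, an element of
\[
D_{r,n}=\{x\in\mathbb Z^r: 0\le x_1\le\dots\le x_r\le n\}.
\]
The \emph{grade} of $c$ in a vote is the first round in which that voter approves
of $c$, or $r+1$ if there is none. With the conventions $x_0=0$ and $x_{r+1}=n$, a
candidate with tally $x$ has grade $t$ in $g_t(x)=x_t-x_{t-1}$ votes. We write
$e_t$ for the $t$-th unit vector, and $x\le y$ for the coordinatewise order.

\medskip\noindent{\bf Voting Rules\ }
An \emph{approval-driven rule} specifies a total preorder $\preceq$ on $D_{r,n}$
for every $n$ and for every $r$ in some set. The winners are the candidates whose
tallies are largest in this preorder. We require that comparisons take time
polynomial in $r+n$, and that the rule is
\begin{itemize}
\item \emph{monotone}: $x\le y$ implies $x\preceq y$; and
\item \emph{homogeneous}: for every positive integer $M$, we have $x\preceq y$ in
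$D_{r,n}$ if and only if $Mx\preceq My$ in $D_{r,Mn}$.
\end{itemize}

With $r=1$ and the usual order we obtain SP-AV, the one-round rule studied
in~\cite{SFE}. An election with \emph{ordinary rankings} has $r=m$ and
$\ell^i_t=t$. A scoring rule with vector $\alpha_1\ge\dots\ge\alpha_m$ then
compares the sums $\sum_{t<m}\delta_tx_t$, where $\delta_t=\alpha_t-\alpha_{t+1}$
is the $t$-th \emph{step}.

Let $k(x)$ be the first round with $x_t>n/2$. The \emph{Bucklin order} prefers
tallies with smaller $k(x)$, and among these, tallies with larger $x_{k(x)}$; its
simplified version omits the second criterion. Tallies that never reach a majority
come last, and are compared by $x_r$. On ordinary rankings this order gives the
Bucklin rule. If $\ell^i_t=\min(t,\ell^i)$, where $\ell^i$ is chosen by the voter,
it gives Fallback voting.

\medskip\noindent{\bf Campaign Management\ }
A \emph{shift action} moves a designated candidate $p$ up by $j_i\ge0$ positions
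in the order of each voter $i$, and leaves the approval counts unchanged. If $p$
thereby gains the approval of voter $i$ in round $t$, then the candidate who was
in position $\ell^i_t$ loses it. No other approvals change.

\begin{definition}
In $\calR$-\textsc{shift bribery} we are given an election, a candidate $p$, a
budget $B$, and for each voter a nondecreasing integer price function $\pi^i$ with
$\pi^i(0)=0$. We ask for a shift action with $\sum_i\pi^i(j_i)\le B$ after which
$p$ is one of the $\calR$-winners. Prices are \emph{unit} if $\pi^i(j)=j$ for all
$i$ and $j$.
\end{definition}

The decision version is in $\np$. Longer shifts can only raise the tally of $p$
and lower the other tallies. By monotonicity, a successful action therefore stays
successful when some of its shifts are lengthened.

\medskip\noindent{\bf Two-Round Rules\ }
Fix a tally $y$, which we think of as the final tally of $p$. Round $t$ is
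\emph{open} for $y$ if $0<y_t<n$, and \emph{closed} otherwise. The open rounds
form an interval $u,\dots,v$. A \emph{slice} is the set of all tallies that have
given values in the closed rounds.

\begin{definition}\label{def:two}
A tally $y$ is \emph{simple} if it has no open rounds, or if it has open rounds
$t\le t'$ with the following property. For every slice $Q$ there are integers
$a,a',a''$ and $\tau\in\{u-1,\dots,v\}$ such that, for all $x\in Q$,
\begin{equation}\label{eq:simple}
x\preceq y\iff x_t\le a,\quad x_{t'}\le a',\quad x_t+x_{t'}\le a'',\quad
x_\tau=x_{u-1}.
\end{equation}
A rule is a \emph{two-round rule} if all tallies are simple.
\end{definition}

The rounds $t,t'$ may depend on $y$, as they do for Bucklin. The last condition
in~\eqref{eq:simple} is vacuous if $\tau=u-1$. This must be the case in the slice
that contains $y$, since $y_{u-1}=0<y_u$. In particular, if all rounds are open
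for $y$, then there is only one slice, and the definition says that
$\{x:x\preceq y\}$ is given by the three inequalities.

We can now state our main result. It combines Theorems~\ref{thm:rp}
and~\ref{thm:hard}.

\begin{theorem}\label{thm:main}
Let $\calR$ be an approval-driven rule. If $\calR$ is a two-round rule, then
$\calR$-\textsc{shift bribery} with prices given in unary is in $\rp$. Otherwise
it is $\np$-complete, even with unit prices.
\end{theorem}

For example, range voting compares $x_1+\dots+x_r$. It is a two-round rule for
$r\le2$, that is, for at most three grades. For $r\ge3$, take $n=r+1$ and
$y=(1,\dots,r)$. Raising any one coordinate gives a better tally, so $y$ is not
simple.

\medskip\noindent{\bf Matchings\ }
We use two classical results on multigraphs with integer edge weights. A perfect
matching of minimum weight can be found in polynomial time~\cite{Edm}. If the
weights are nonnegative and given in unary, then a perfect matching of a
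prescribed weight, if there is one, can be found in randomized polynomial
time~\cite{MVV}.

\section{Shift Bribery under Two-Round Rules}\label{sec:easy}

Both of our algorithms rest on the following construction. Suppose we are given
rounds $t\le t'$, numbers $y_t\le y_{t'}$, a set of \emph{allowed} shifts for each
voter, and bounds $a_c,a'_c,a''_c\ge 0$ for each candidate $c\ne p$. Call a shift
action \emph{feasible} if it uses only allowed shifts and results in
$s_t(p)=y_t$, $s_{t'}(p)=y_{t'}$, and
\[
s_t(c)\le a_c,\qquad s_{t'}(c)\le a'_c,\qquad s_t(c)+s_{t'}(c)\le a''_c
\qquad\text{for all }c\ne p.
\]

\begin{lemma}\label{lem:match}
In polynomial time we can either conclude that no action is feasible, or construct
a multigraph with the following properties. It has pairwise nonadjacent vertices
$f_1,\dots,f_n$, and each edge at $f_i$ is labeled with a shift for voter $i$. The
actions read off from its perfect matchings are exactly the feasible actions.
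\end{lemma}

\begin{proof}
In terms of the initial tallies, let
\begin{gather*}
A_c=\max\{0,s_t(c)-a_c\},\qquad A'_c=\max\{0,s_{t'}(c)-a'_c\},\\
A''_c=\max\{0,s_t(c)+s_{t'}(c)-a''_c-A_c-A'_c\}.
\end{gather*}
We create \emph{slots} for $c$: $A_c$ of the first kind, $A'_c$ of the second, and
$A''_c$ of the third. Candidate $c$ meets her bounds if and only if her slots can
be filled with distinct approvals that she loses, using round $t$ for the first
kind, round $t'$ for the second, and either round for the third. (If $t=t'$, we
treat them as two copies of the same round.)

A feasible action removes at most $y_t+y_{t'}$ such approvals. So if there are
more slots than that, no action is feasible. Otherwise we add \emph{spare}
vertices until slots and spare vertices together number $y_t+y_{t'}$. We also add
$y_{t'}-y_t$ \emph{idle} vertices, and two vertices $f_i,f'_i$ for each voter $i$.

Let $N_i$ consist of all spare vertices and, if voter $i$ initially does not
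approve of $p$ in round $t$ and $\ell^i_t\ge1$, of the slots of the first and
third kind of the candidate in position $\ell^i_t$. Define $N'_i$ in the same way
for round $t'$, with slots of the second and third kind. Join $f'_i$ to all of
$N'_i$. For each allowed shift $j$ of voter $i$, add edges labeled $j$ from $f_i$
\begin{itemize}
\item to $f'_i$, if after this shift she approves of $p$ in neither round;
\item to all idle vertices, if she approves of $p$ in round $t'$ only;
\item to all of $N_i$, if she approves of $p$ in both rounds.
\end{itemize}

Consider a perfect matching, and let $n_1$ and $n_2$ be the numbers of voters in
the second and third case. Exactly these voters have $f'_i$ matched into $N'_i$.
Counting idle vertices gives $n_1=y_{t'}-y_t$. Counting slots and spare vertices
gives $n_1+2n_2=y_t+y_{t'}$. Hence $p$ ends with $n_2=y_t$ approvals in round $t$
and $n_1+n_2=y_{t'}$ in round $t'$. Every slot is filled with an approval that its
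owner loses, so the action is feasible.

Conversely, given a feasible action, fill the slots with lost approvals and match
them to the corresponding vertices $f_i$ and $f'_i$. The same two counts show that
the remaining vertices can be matched.
\end{proof}

We begin with the case in which two rounds describe both the weak and the strict
comparison.

\begin{theorem}\label{thm:det}
Suppose that for every tally $y$ there are rounds $t\le t'$ and integers
$a,a',a''$ such that
\[
x\preceq y\iff x_t\le a,\quad x_{t'}\le a',\quad x_t+x_{t'}\le a'',
\]
and such that whether $x\prec y$ depends only on $x_t$ and $x_{t'}$. Then
$\calR$-\textsc{shift bribery} is in $\p$, even with prices given in binary.
\end{theorem}

\begin{proof}
Let $y$ be the tally of $p$ after a cheapest successful action. We try all values
of $t,t',y_t,y_{t'}$ and all $a,a',a''\in\{0,\dots,2n\}$. For each guess we apply
Lemma~\ref{lem:match} with all shifts allowed. We give each labeled edge the price
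of its shift as weight, give the other edges weight $0$, and find a perfect
matching of minimum weight. Among the resulting actions that make $p$ a winner, we
keep the cheapest.

For the correct guess, the optimal action is feasible. Moreover, every feasible
action gives $p$ a tally $\succeq y$ and all other candidates tallies $\preceq y$,
so it is successful.
\end{proof}

For the Bucklin order and $k=k(y)$, we have $x\preceq y$ if and only if
$x_{k-1}\le n/2$ and $x_k\le y_k$. For the simplified order we keep only the first
inequality. In both cases the strict comparison depends only on $x_{k-1}$ and
$x_k$. If $y$ has no majority, both comparisons depend only on $x_r$. Thus
Theorem~\ref{thm:det} applies to both versions of Bucklin and of Fallback.

For a general two-round rule, the rounds that keep $p$ high may differ from those
that keep the rivals low. We then have to control a few more counts.

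\begin{theorem}\label{thm:rp}
For every two-round rule $\calR$, the problem $\calR$-\textsc{shift bribery} with
prices given in unary is in $\rp$.
\end{theorem}

\begin{proof}
The algorithm tries polynomially many guesses, checks each action that it obtains,
and accepts only if one of them is successful and within budget. So it suffices to
describe the correct guess. Fix a successful action within budget, and let $y$ be
the final tally of $p$.

If $y$ has no open rounds, then $p$ ends with the same grade in all votes. This
determines all approvals. We guess the grade and use the shortest shifts that
achieve it.

Now let $u,\dots,v$ be the open rounds, and let $t,t'$ be as in
Definition~\ref{def:two}. Let $S$ be the set of tallies with the same open rounds
as $y$. If some member of $S$ is $\prec y$, let $y^-$ be a largest such member,
and let $q,q'$ be the two rounds that Definition~\ref{def:two} provides for $y^-$.
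Otherwise let $q=q'=t$.

We claim that every $z\in S$ that agrees with $y$ in rounds $t,t',q,q'$ is tied
with $y$. Indeed, $S$ lies in one slice, and the last condition
of~\eqref{eq:simple} is vacuous there, both for $y$ and for $y^-$. Agreement in
$t,t'$ therefore gives $z\preceq y$. Agreement in $q,q'$ gives $z\succ y^-$, and
hence $z\succeq y$ by the choice of $y^-$. If $y^-$ does not exist, $z\succeq y$
is immediate.

We guess the six rounds $u,v,t,t',q,q'$ and the values of $y$ in them. By the
claim, we can then write down a tally that is tied with $y$, and so we can test
whether $x\preceq y$ for any $x$.

We allow only those shifts after which the voter does not approve of $p$ in rounds
before $u$ and approves of $p$ in all rounds after $v$. This fixes all approvals
in the closed rounds. In particular, it fixes the slice $Q$ in which the final
tally of each candidate $c\ne p$ lies. Let $Z=\{x\in Q:x\preceq y\}$; for the
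correct guess this set is nonempty.

Description~\eqref{eq:simple} of $Z$ remains valid if we take the tightest
parameters: $a,a',a''$ are the maxima of $x_t$, $x_{t'}$, and $x_t+x_{t'}$ over
$Z$, and $\tau$ is the last round up to $v$ with $x_\tau=x_{u-1}$ throughout $Z$.
These parameters are easy to compute, because $Z$ is closed downwards in $Q$. For
the maxima, we test the least member of $Q$ with each possible pair
$(x_t,x_{t'})$. For $\tau$, we test the least member with $x_s>x_{u-1}$, for each
open round $s$. The condition $x_\tau=x_{u-1}$ says that no voter gives $c$ a
grade in $\{u,\dots,\tau\}$. We enforce it by disallowing further shifts.

We apply Lemma~\ref{lem:match} with these bounds and allowed shifts. It remains to
prescribe the approvals of $p$ in rounds $u,v,q,q'$ and the total price, which we
also guess. Each of these five quantities is a polynomially bounded sum of
nonnegative contributions of the labeled edges in the matching. Treating the five
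contributions as digits in a sufficiently large base, we obtain one polynomially
bounded weight per edge. We look for a perfect matching of the corresponding total
weight.

The action that we fixed shows that such a matching exists. Any such matching
gives all other candidates tallies $\preceq y$, and gives $p$ a tally in $S$ that
is tied with $y$. So it yields a successful action within budget.
\end{proof}

\section{Shift Bribery under All Other Rules}\label{sec:hard}

We first isolate three covering problems. We then show that every tally that is
not simple can express one of them, and finally we build the election.

A \emph{market} consists of \emph{rivals}, who own \emph{tokens} labeled with
rounds, and a partition of the tokens into $J$ \emph{offers}. No offer contains
two tokens of the same round or two tokens of the same rival. Given a market and a
number $b$ with $1\le b\le J$, we ask whether all rivals can be satisfied by
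buying $b$ offers. For distinct rounds $s,s'$ we use three types of rivals:
\begin{itemize}
\item An \emph{$s$-choice} owns one or two $s$-tokens. She is satisfied if at
least one of them is bought.
\item An \emph{$(s,s')$-fork} owns one $s$-token and two $s'$-tokens. She is
satisfied if the $s$-token is bought or both $s'$-tokens are.
\item An \emph{$(s,s')$-switch} owns two $s$-tokens and two $s'$-tokens. She is
satisfied if both $s$-tokens are bought or both $s'$-tokens are.
\end{itemize}

\begin{lemma}\label{lem:market}
The market problem is $\np$-hard for each of the following sets of types:
\begin{enumerate}
\item[(a)] choices for three distinct rounds;
\item[(b)] $(s,s')$-forks and $s$-choices;
\item[(c)] $(s,s')$-switches.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) \textsc{Vertex cover} is $\np$-hard for graphs of maximum degree
three~\cite{GJS}. Subdividing every edge twice increases the optimum by the number
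of edges. The new graph has a proper edge coloring with our three rounds: use
distinct colors at each original vertex, and give each middle edge a color that is
missing from its two neighbors. An edge of color $s$ becomes an $s$-choice with
two tokens. A vertex becomes an offer with one token from each incident edge. The
satisfying sets of offers are the vertex covers.

(b) \textsc{Max-2-Sat} is $\np$-hard if each variable occurs in at most three
clauses~\cite{RRR}. After eliminating pure literals, we may assume that each
literal occurs at most twice. Each clause becomes an $s$-choice with one token per
literal. For each variable we create forks $F_0,\dots,F_3$, with indices modulo
$4$, and eight offers. The \emph{link} $k_h$ contains one $s'$-token of $F_h$ and
the $s$-token of $F_{h+1}$. The \emph{output} $o_h$ contains the other $s'$-token
of $F_h$. The clause tokens of the positive occurrences of the variable go to
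$o_0$ and $o_2$, and those of the negative occurrences to $o_1$ and $o_3$, at most
one to each.

Let there be $\nu$ variables, and let $\mu$ be the least number of clauses
falsified by an assignment. We claim that the least number of offers needed is
$4\nu+\mu$. Given an assignment, buy $k_0,o_0,k_2,o_2$ for each true variable,
$k_1,o_1,k_3,o_3$ for each false one, and one more output for each falsified
clause. This satisfies all rivals.

Conversely, take a satisfying set of offers. If $k_{h-1}$ is not bought, then both
$k_h$ and $o_h$ are; we call such an output \emph{forced}. Each variable thus has
exactly four offers that are bought links or forced outputs. No two consecutive
links are missing, so the forced outputs of a variable have indices of the same
parity. Make the variable true if these are even, and false otherwise. Every
falsified clause needs its own output that is not forced. This proves the claim.

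(c) \textsc{Max cut} is $\np$-hard for graphs of maximum degree three~\cite{Yan}.
Take two copies of such a graph and join each vertex of odd degree to its copy.
The maximum cut of the resulting graph $H$ is twice the original one plus the
number of new edges, since we may use complementary cuts in the two copies. All
degrees in $H$ are even and at most four. Orient $H$ so that each vertex has equal
indegree and outdegree.

Each vertex becomes a switch. Each arc becomes an offer with an $s$-token of its
tail and an $s'$-token of its head. Every remaining token forms an offer by
itself. Suppose we satisfy the vertices of a set $A$ by their $s$-tokens and the
others by their $s'$-tokens. The number of offers needed is $2|V(H)|$ minus the
number of arcs that leave $A$. Exactly half of the edges of the cut defined by $A$
leave $A$. Hence the optimum determines the maximum cut of $H$.
\end{proof}

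Let $Y$ be a tally and let $s,s'$ be open for $Y$. We say that a tally $x$
\emph{realizes} a type at $Y$ if it meets the conditions in the following table.
\[
\begin{array}{l|l|l|l}
\text{type}&\text{grades}&\preceq Y&\succ Y\\ \hline
s\text{-choice}&g_s(x)\ge2&x-e_s&x\\
(s,s')\text{-fork}&g_s(x)\ge1,\ g_{s'}(x)\ge2&x-e_s,\ \ x-2e_{s'}&x-e_{s'}\\
(s,s')\text{-switch}&g_s(x)\ge2,\ g_{s'}(x)\ge2&x-2e_s,\ \ x-2e_{s'}&x-e_s-e_{s'}
\end{array}
\]
Suppose a rival starts with such a tally and loses one approval in round $s$ for
each of her $s$-tokens that is bought, and likewise for $s'$. By monotonicity, she
ends with a tally $\preceq Y$ if and only if she is satisfied.

The next lemma is the core of the dichotomy. It must hold at every scale, because
a large market needs many voters.

\begin{lemma}\label{lem:struct}
If $y$ is not simple, then for every $M\ge2$ one of the three sets of types in
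Lemma~\ref{lem:market} is realized at $My$.
\end{lemma}

\begin{proof}
Fix $M\ge 2$ and assume that neither set (b) nor set (c) is realized at $My$, for
any pair of open rounds. We show that set (a) is.

\medskip\noindent\emph{Scaling.}
Let $s\ne s'$ be open, let $h\in\{1,2\}$, and let $x$ be a tally with
$g_s(x)\ge1$, $g_{s'}(x)\ge h$, and
\begin{equation}\label{eq:pattern}
x-e_s\preceq y,\qquad x-he_{s'}\preceq y,\qquad x-(h-1)e_{s'}\succ y.
\end{equation}
We claim that $h=1$ and that an $s$-choice is realized at $My$.

For $0\le i\le M$ and $0\le j\le hM$ let $X(i,j)=Mx-ie_s-je_{s'}$. This is a tally
with $g_s\ge M-i$ and $g_{s'}\ge hM-j$. The set $U$ of pairs with
$X(i,j)\preceq My$ is closed upwards. By homogeneity it contains $(M,0)$ and
$(0,hM)$, but not $(0,(h-1)M)$. So its minimal elements
$(i_0,j_0),\dots,(i_k,j_k)$ satisfy $k\ge1$ and
\[
0=i_0<\dots<i_k\le M,\qquad j_0>\dots>j_k=0,\qquad j_0>(h-1)M.
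\]

Suppose that $i_1=M$. Then $U$ consists of the pairs with $i=M$ or $j\ge j_0$. If
$j_0\ge2$, then $X(M-2,j_0-2)$ realizes an $(s,s')$-switch. If $j_0=1$, then
$X(M-2,0)$ realizes both an $(s',s)$-fork and an $s'$-choice. Both cases are
excluded by our assumption.

Hence $i_1<M$, and $X(i_1-1,j_1)$ realizes an $s$-choice. If $h=2$, then
$j_0>M\ge k$, so $j_l-j_{l+1}\ge2$ for some $l$. Then $X(i_{l+1}-1,j_l-2)$
realizes an $(s,s')$-fork, which is again excluded. This proves the claim.

\medskip\noindent\emph{Essential rounds.}
Let $u,\dots,v$ be the open rounds of $y$. An \emph{obstacle} of a slice is a
coordinatewise minimal element of that slice that is $\succ y$. A member of the
slice is $\preceq y$ if and only if it lies above no obstacle. The \emph{support}
of an obstacle $x$ is the set of open rounds $s$ with $g_s(x)\ge1$, and its
\emph{size} is $x_v-x_{u-1}$, the sum of these numbers. By minimality,
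$x-e_s\preceq y$ for every $s$ in the support. Call a round \emph{essential} if it
is in the support of an obstacle of size at least two, in some slice.

For every essential round $s$, an $s$-choice is realized at $My$. To see this, let
$x$ be the obstacle. If its support contains another round $s'$,
then~\eqref{eq:pattern} holds with $h=1$. Otherwise $g_s(x)\ge2$. Since
$Mx\succ My$ and $Mx-Me_s\preceq My$, one of the tallies $Mx-ie_s$ with
$0\le i<M$ realizes the choice. It therefore suffices to show that there are at
least three essential rounds.

\medskip\noindent\emph{At most two essential rounds.}
Suppose that all essential rounds are among the open rounds $t\le t'$. We show
that $y$ is simple, which is a contradiction.

Fix a slice $Q$, let $w$ be the common value of $x_{u-1}$ on $Q$, and let
$Z=\{x\in Q:x\preceq y\}$. If $Z$ is empty, then~\eqref{eq:simple} holds with
$a=-1$. Otherwise there is no obstacle of size zero. A member of $Q$ lies above an
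obstacle if and only if it does so in the rounds of the obstacle's support. Hence
the obstacles of size one together impose a single condition $x_\tau=w$, possibly
vacuous, and the other obstacles involve only $x_t$ and $x_{t'}$. Writing
$Z'=\{(x_t,x_{t'}):x\in Z\}$, we get
\[
Z=\{x\in Q: x_\tau=w,\ (x_t,x_{t'})\in Z'\}.
\]

List the maximal elements of $Z'$ by increasing first coordinate. Suppose that
every two consecutive ones differ by $(1,-1)$; this includes the case of a single
maximal element. Since $Z$ is closed downwards in $Q$, it then has the
form~\eqref{eq:simple}.

Otherwise there are consecutive maximal elements $(\xi,\eta+j)$ and
$(\xi+i,\eta)$ with $i,j\ge1$ and $(i,j)\ne(1,1)$. Here $w\le\xi<\xi+i\le\eta$,
and so $\tau<t<t'$. Let $x$ be the least member of $Q$ with $x_t=\xi+i$ and
$x_{t'}=\eta+j$. Then $g_t(x)\ge i$ and $g_{t'}(x)\ge j$, and
\[
x-ie_t\preceq y,\qquad x-je_{t'}\preceq y,\qquad
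x-(i-1)e_t-(j-1)e_{t'}\succ y.
\]
If $j\ge2$, then $x-(i-1)e_t-(j-2)e_{t'}$ satisfies~\eqref{eq:pattern} with
$(s,s')=(t,t')$ and $h=2$. If $j=1$, then $i\ge2$, and $x-(i-2)e_t$ satisfies it
with $(s,s')=(t',t)$ and $h=2$. Both contradict the scaling claim. Thus every
slice has the form~\eqref{eq:simple}.
\end{proof}

\begin{theorem}\label{thm:hard}
If an approval-driven rule $\calR$ is not a two-round rule, then
$\calR$-\textsc{shift bribery} is $\np$-complete, even with unit prices.
\end{theorem}

\begin{proof}
Fix a tally $y\in D_{r,n}$ that is not simple, with open rounds $u,\dots,v$. Note
that $r$, $n$, and $y$ are constants. Given an instance of \textsc{Sat}, we
compute three equivalent market instances, one for each part of
Lemma~\ref{lem:market}. Let $M\ge2$ be at least the number of offers in each of
them, and put $Y=My$. The set $D_{r,Mn}$ has polynomial size, so we can search it
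for the realizations promised by Lemma~\ref{lem:struct}. We keep the corresponding
market, with its tokens labeled by the appropriate open rounds. Let it have $N$
rivals, $J$ offers, and bound $b$.

\medskip\noindent\emph{Grades.}
Our election has $Mn$ voters. The initial tally of $p$ is $Y-b(e_u+\dots+e_v)$,
which is a tally because $Y_u\ge M\ge b$. It gives $p$ grade $v+1$ in
$Mn-Y_v+b\ge J$ votes, and we associate $J$ of these votes with the offers.

Each rival is a candidate, whose initial tally realizes her type at $Y$. We
distribute her grades so that she has grade $s$ in each vote whose offer contains
one of her $s$-tokens. The conditions on grades in the table make this possible.

\medskip\noindent\emph{Orders.}
Put
\[
K=N+1,\qquad L=bK(v-u)+1,\qquad C=L+K(v-u),\qquad B=bC.
\]
Each voter orders the candidates by grade, and her approval counts mark the
boundaries between grades. We pad the votes with dummy candidates. Each dummy is
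used in one vote and is placed at the end, with grade $r+1$, in all others.

In a vote without an offer, we put $B$ dummies before $p$ within the grade of $p$.
In the vote of an offer, grade $u$ is padded to $K+B$ positions, and each of the
grades $u+1,\dots,v$ to $K$ positions. The last position of an open grade $s$ goes
to the owner of the offer's $s$-token, or to a dummy if there is no such token.
Grade $v+1$ starts with $L-1$ dummies, followed by $p$.

A dummy has at most one approval per round, and none before round $u$. Her tally
is therefore always $\le Y$.

\medskip\noindent\emph{Correctness.}
Prices are unit and the budget is $B$. Within this budget, no approval can be
changed in a vote without an offer, or in a round before $u$. In the vote of an
offer, a shift by fewer than $L$ positions changes no approval. A shift by $C$
positions, which we call \emph{full}, gives $p$ one approval in each open round.
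It takes that approval from the owner of the corresponding token, or from a dummy.
No affordable shift achieves more.

Hence $b$ full shifts cost $B$ and give $p$ the tally $Y$. They make $p$ a winner
if and only if the corresponding offers satisfy all rivals.

Conversely, consider a successful action of cost at most $B$. As $(b+1)L>B$, it
changes approvals in at most $b$ votes, all of which belong to offers. Replace its
shifts in these votes by full shifts, and add further full shifts until there are
exactly $b$. Then $p$ still wins, so these $b$ offers satisfy all rivals.
\end{proof}

\section{Shift Bribery with Ordinary Rankings}\label{sec:rank}

We now fix $\ell^i_t=t$. The algorithms of Section~\ref{sec:easy} still apply, but
we can no longer pad the grades. The markets of Lemma~\ref{lem:market} must
therefore be embedded differently.

A scoring rule specifies an integer scoring vector for each $m$, computable in
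time polynomial in $m$. It is \emph{pure} if each vector arises from the previous
one by inserting an entry~\cite{BD}. Call a vector \emph{ternary} if an increasing
affine map sends its entries into $\{0,1,2\}$. A vector that is not ternary either
has at least three positive steps, or has exactly two, which are unequal.

\begin{theorem}\label{thm:scoring}
Let $\calR$ be a pure scoring rule. If all of its vectors are ternary, then
$\calR$-\textsc{shift bribery} with ordinary rankings is in $\p$. Otherwise it is
$\np$-complete, even with prices given in unary.
\end{theorem}

\begin{proof}
A ternary vector either ties all candidates, or compares them by $x_t$ or by
$x_t+x_{t'}$. The first statement thus follows from Theorem~\ref{thm:det}.

If one vector is not ternary, then by purity no later vector is. As in the proof
of Theorem~\ref{thm:hard}, we prepare markets for parts (a) and (b) of
Lemma~\ref{lem:market}. We choose a polynomially bounded $m$ for which the vector
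is not ternary, and which exceeds the number of rivals in both markets by at least
five.

If the vector has at least three positive steps, let $T$ consist of the positions
of the first three, and use market (a). Otherwise let $T=\{s,s'\}$ with
$\delta_s>\delta_{s'}>0$, and use market (b). Define the \emph{lead} $\lambda(c)$
of a rival $c$ to be $\delta_t$ for a $t$-choice, and
$\min\{\delta_s,2\delta_{s'}\}$ for a fork. Suppose that $c$ loses $\delta_t$
points for each of her $t$-tokens that is bought. Then she is satisfied if and
only if she loses at least $\lambda(c)$ points.

The candidates are $p$, the rivals, a candidate $d$, and at least three dummies.
For each offer we create a vote with $p$ in position $\max T+1$. Each position
$t\in T$ goes to the owner of the offer's $t$-token, or to a dummy if there is
none. Moving $p$ in this vote costs $1$ as far as position $\min T$, and $b+1$
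beyond it. The shift to position $\min T$, which we call full, gives $p$ exactly
$\Gamma=\sum_{t\in T}\delta_t$ points. It takes $\delta_t$ points from the
candidate in each position $t\in T$, and affects no other score.

In all remaining votes, every positive shift costs $b+1$. These votes adjust the
scores by a standard device (see, e.g.,~\cite{BRR}). First we add the other $m-1$
cyclic rotations of each vote above, so that all candidates are tied. Next,
consider a ranking with $d$ in position $t$ and a rival $c$ in position $t+1$.
Take its $m$ rotations, and exchange $c$ and $d$ in the original ranking only.
Relative to the other candidates, this block of votes gives $\delta_t$ points to
$c$ and takes $\delta_t$ points from $d$. Using at most $3b+2$ blocks per rival,
we put each rival $c$ ahead of $p$ by exactly $b\Gamma+\lambda(c)$ points. No
other candidate is ahead of $p$.

With budget $b$, we may assume that a successful action consists of exactly $b$
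full shifts. Such an action succeeds if and only if each rival $c$ loses at least
$\lambda(c)$ points, that is, if the $b$ offers satisfy all rivals.
\end{proof}

Many scoring rules used in practice award fixed points to the first few positions.
For these rules hardness does not depend on the prices.

\begin{theorem}\label{thm:topk}
Fix integers $\alpha_1\ge\dots\ge\alpha_k>0$, and let $\calR$ use the vectors
$(\alpha_1,\dots,\alpha_k,0,\dots,0)$. If $(\alpha_1,\dots,\alpha_k,0)$ is not
ternary, then $\calR$-\textsc{shift bribery} with ordinary rankings is
$\np$-complete, even with unit prices.
\end{theorem}

\begin{proof}
We may assume that $\gcd(\alpha_1,\dots,\alpha_k)=1$. Choose $T$, the market, and
the leads as in the previous proof. Let $L=bk$, $C=L+k-1$, and $B=bC$. Whenever we
do not specify who takes one of the first $k$ positions of a vote, it goes to a
dummy who scores in no other vote.

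In the vote of an offer, the owner of its $t$-token has position $t$, and $p$ has
position $k+L$. We add $P$ votes with $p$ first, where $P\ge1$ is a constant
chosen below. We then bring the score of each rival $c$ to exactly
$(P+b)\alpha_1+\lambda(c)$, by adding votes that rank $c$ among the first $k$ and
rank $p$ last. This is possible for large enough $P$: the offers give $c$ at most
$3\alpha_1$ points, and every sufficiently large integer is a nonnegative integer
combination of $\alpha_1,\dots,\alpha_k$. Finally, we add dummies until
$m>B+k+L$. The election has polynomial size, and no dummy is ahead of $p$.

Within budget $B$, scores can be changed only in the votes of offers. Each such
change costs at least $L$, and $(b+1)L>B$. Moving $p$ to the top of such a vote
costs $C$ and gives her $\alpha_1$ points. So we may again assume that a
successful action moves $p$ to the top in exactly $b$ of these votes. It succeeds
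if and only if each rival $c$ loses at least $\lambda(c)$ points.
\end{proof}

Finally, we return to Bucklin. Let \emph{refined Bucklin} select those Bucklin
winners who have the most approvals in the round after the winning round. This
rule is monotone, but it consults three rounds.

\begin{theorem}\label{thm:refined}
Refined Bucklin-\textsc{shift bribery} with ordinary rankings is $\np$-complete.
\end{theorem}

\begin{proof}
Take a market constructed in part (a) of Lemma~\ref{lem:market}, with $N$ rivals
and $J$ offers; each rival has two tokens. Let $k=N+3$, and use the rounds
$k-1,k,k+1$. There are $2h$ voters, where $h=J+N+2$. The table gives the number of
votes that place each candidate in the indicated positions.
\[
\begin{array}{l|cccc}
&1,\dots,k-2&k-1&k&k+1\\ \hline
p&h-b&0&1&1\\
(k-1)\text{-choice}&h-1&2&0&0\\
k\text{-choice}&h&0&2&0\\
(k+1)\text{-choice}&h&0&1&2
\end{array}
\]
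The entries $2$ come from the $J$ votes of the offers. These put the owner of each
token in the position given by its round, and put $p$ in position $k+2$. The
entries $1$ come from $N+2$ further votes, at most one from each. The first column
comes from the remaining $h$ votes, whose first $k-2=N+1$ positions have room for
$p$ and all rivals. Any unfilled position among the first $k+2$ goes to a dummy
who appears there in no other vote.

In the vote of an offer, a shift by one, two, or three positions costs $1$. Every
other positive shift costs $b+1$, and the budget is $b$. We may assume that a
successful action shifts $p$ by three positions in exactly $b$ votes. Then $p$ has
$(h,h+1,h+2)$ approvals in rounds $k-1,k,k+1$. The three types of rivals start
with
\[
(h+1,h+1,h+1),\qquad(h,h+2,h+2),\qquad(h,h+1,h+3),
\]
and nobody has a majority before round $k-1$. Each rival therefore beats $p$ if
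and only if neither of her tokens is bought. The dummies lose to $p$. So $p$ wins
if and only if the $b$ offers satisfy all rivals.
\end{proof}

\section{Conclusions and Future Work}

We have shown that a single condition governs the complexity of shift bribery for
approval-driven rules. Bucklin, Fallback, and the scoring rules with scores in
$\{0,1,2\}$ are easy for the same reason: once the result of $p$ is fixed, each
vote affects at most two relevant approvals of other candidates, and these can be
assigned by a matching. A third round, or an unequal trade-off between two rounds,
makes the problem $\np$-complete.

Our results leave three questions open. First, we do not know whether all
two-round rules admit deterministic polynomial-time algorithms for binary prices.
Both restrictions in Theorem~\ref{thm:rp} come only from the exact matching step.
Second, for ordinary rankings we have classified the pure scoring rules, but not
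all approval-driven rules. Here the voters' positions limit how many rivals can be
close to winning, so there may be further tractable cases. Third, for ordinary
rankings with unit prices, Theorem~\ref{thm:topk} covers only rules with a fixed
list of positive scores. It would be interesting to classify the remaining scoring
rules in this setting.

\begin{thebibliography}{99}\small
\bibitem{BL} M.~Balinski and R.~Laraki. \emph{Majority Judgment: Measuring,
Ranking, and Electing}. MIT Press, 2011.
\bibitem{BRR} D.~Baumeister, M.~Roos, and J.~Rothe. Computational complexity of
two variants of the possible winner problem. In \emph{Proc.\ AAMAS}, 2011.
\bibitem{BR} D.~Baumeister and J.~Rothe. Taking the final step to a full dichotomy
of the possible winner problem in pure scoring rules. \emph{Inf.\ Process.\
Lett.}, 112, 2012.
\bibitem{BD} N.~Betzler and B.~Dorn. Towards a dichotomy for the possible winner
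problem in elections based on scoring rules. \emph{J.\ Comput.\ Syst.\ Sci.}, 76,
2010.
\bibitem{BS} S.~Brams and R.~Sanver. Voting systems that combine approval and
preference. In \emph{The Mathematics of Preference, Choice and Order}. Springer,
2009.
\bibitem{BCFNN} R.~Bredereck, J.~Chen, P.~Faliszewski, A.~Nichterlein, and
R.~Niedermeier. Prices matter for the parameterized complexity of shift bribery.
\emph{Inf.\ Comput.}, 251, 2016.
\bibitem{Cor} G.~Cornu\'ejols. General factors of graphs. \emph{J.\ Combin.\
Theory Ser.\ B}, 45, 1988.
\bibitem{Edm} J.~Edmonds. Maximum matching and a polyhedron with $0,1$-vertices.
\emph{J.\ Res.\ Nat.\ Bur.\ Standards}, 69B, 1965.
\bibitem{EF} E.~Elkind and P.~Faliszewski. Approximation algorithms for campaign
management. In \emph{Proc.\ WINE}, 2010.
\bibitem{EFS} E.~Elkind, P.~Faliszewski, and A.~Slinko. Swap bribery. In
\emph{Proc.\ SAGT}, 2009.
\bibitem{FMS} P.~Faliszewski, P.~Manurangsi, and K.~Sornat. Approximation and
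hardness of shift-bribery. \emph{Artif.\ Intell.}, 298, 2021.
\bibitem{FH} Z.~Fitzsimmons and E.~Hemaspaandra. Insight into voting problem
complexity using randomized classes. In \emph{Proc.\ IJCAI}, 2022.
\bibitem{GJS} M.~Garey, D.~Johnson, and L.~Stockmeyer. Some simplified NP-complete
graph problems. \emph{Theor.\ Comput.\ Sci.}, 1, 1976.
\bibitem{HH} E.~Hemaspaandra and L.~Hemaspaandra. Dichotomy for voting systems.
\emph{J.\ Comput.\ Syst.\ Sci.}, 73, 2007.
\bibitem{HHS} E.~Hemaspaandra, L.~Hemaspaandra, and H.~Schnoor. A control
dichotomy for pure scoring rules. In \emph{Proc.\ AAAI}, 2014.
\bibitem{HS} E.~Hemaspaandra and H.~Schnoor. Complexity dichotomies for unweighted
scoring rules. arXiv:1604.05264, 2016.
\bibitem{KF} A.~Kaczmarczyk and P.~Faliszewski. Algorithms for destructive shift
bribery. \emph{Auton.\ Agents Multi-Agent Syst.}, 33, 2019.
\bibitem{KKM} D.~Knop, M.~Kouteck\'y, and M.~Mnich. Voting and bribing in
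single-exponential time. arXiv:1812.01852, 2018.
\bibitem{Lin} A.~Lin. The complexity of manipulating $k$-approval elections. In
\emph{Proc.\ ICAART}, 2011.
\bibitem{MNRS} C.~Maushagen, M.~Neveling, J.~Rothe, and A.-K.~Selker. Complexity
of shift bribery for iterative voting rules. \emph{Ann.\ Math.\ Artif.\ Intell.},
90, 2022.
\bibitem{MVV} K.~Mulmuley, U.~Vazirani, and V.~Vazirani. Matching is as easy as
matrix inversion. \emph{Combinatorica}, 7, 1987.
\bibitem{RRR} V.~Raman, B.~Ravikumar, and S.~Srinivasa Rao. A simplified
NP-complete MAXSAT problem. \emph{Inf.\ Process.\ Lett.}, 65, 1998.
\bibitem{SFE} I.~Schlotter, P.~Faliszewski, and E.~Elkind. Campaign management
under approval-driven voting rules. \emph{Algorithmica}, 77, 2017.
arXiv:1501.00387.
\bibitem{Yan} M.~Yannakakis. Node- and edge-deletion NP-complete problems. In
\emph{Proc.\ STOC}, 1978.
\end{thebibliography}
\end{document}
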